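# A short proof of the Desvillettes–Trescases theorems on triangular cross-diffusion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a direct proof of the existence, regularity and stability theorems of Desvillettes and Trescases for the triangular Shigesada–Kawasaki–Teramoto system with power-law competition. Beyond classical linear theory and compactness theorems, it uses one energy identity, a comparison principle and an elementary $L^2$ inequality. It needs no fast-reaction limit, time discretisation or improved duality lemma. It also removes the restriction $d\le2$ from their second theorem.

## 1. The result

Let $\Omega\subset\mathbb R^N$ be a smooth bounded domain. Consider

$$
\partial_tu-\Delta(\mu(v)u)=u\,f(u,v),\qquad \partial_tv-d_v\Delta v=v\,g(u,v),\tag{1}
$$

with homogeneous Neumann conditions and initial data $u_0,v_0\ge0$, where

$$
\mu=d_u+\phi,\qquad f=r_u-r_au^a-r_bv^b,\qquad g=r_v-r_cv^c-r_du^d .
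$$

All constants and exponents are positive, and $0\le\phi\in C^1([0,\infty))$.

Put $Q_T=(0,T)\times\Omega$ and $L^q=L^q(Q_T)$, with norm $\|\cdot\|_q$. Let $W_q$ be the space of functions $y$ with $y,\partial_ty,\nabla y,\nabla^2y\in L^q$. Let $X_q$ be $W^{2,q}(\Omega)$, with the condition $\partial_\nu y=0$ imposed when $q\ge3$. Thus $X_q\subset X_r$ for $1<r\le q$. Integrability and Hölder continuity of global solutions are always meant on each $\overline{Q_T}$, $T<\infty$.

We say that $\partial_tz-\Delta w=F$, $z(0)=z_0$ holds *weakly* if $z,w,\nabla w,F\in L^1$, $z_0\in L^1(\Omega)$, and

$$
\iint_{Q_T}(-z\,\partial_t\psi+\nabla w\cdot\nabla\psi)=\int_\Omega z_0\psi(0)+\iint_{Q_T}F\psi\tag{2}
$$

for all $\psi\in C^1(\overline{Q_T})$ with $\psi(T)=0$. A *weak solution* of (1) is a nonnegative pair on $(0,\infty)\times\Omega$ such that, for every $T$, we have $u\in L^{1+a}$, $\nabla u\in L^1$, $v\in L^\infty$, and both equations hold weakly.

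**Theorem.**

**(A)** Let $d<a$, $p_0>1$, $u_0\in L^{p_0}(\Omega)$ and $v_0\in L^\infty(\Omega)\cap X_{1+p_0/d}$. There is a weak solution with
$$
u\in L^{p_0+a}\cap L^\infty(0,T;L^{p_0}(\Omega)),\qquad \nabla v\in L^{2(1+p_0/d)},\qquad \nabla u^{p/2}\in L^2\quad(1<p\le p_0).
$$

**(B)** Let $a\le1$, $u_0\in L^2(\Omega)$ and $v_0\in L^\infty(\Omega)\cap X_{q_0}$ for some $q_0>1$. There are $p\in(0,1)$, independent of $T$, and a weak solution with
$$
u\in L^2\cap L^\infty(0,T;L^1(\Omega)),\qquad \nabla v\in L^{2(1+p/d)},\qquad \nabla u^{p/2}\in L^2 .
$$

**(C)** In (A), suppose also that $\phi\in C^2$, $u_0\in X_s$ and $v_0\in X_q$, where $s>1+N/2$ and $q=\max(as,a+2)/d$. Then $u\in W_s$ and $v\in W_q$. In particular, $u$ and $v$ are Hölder continuous and $\nabla u\in L^2$.

**(D)** In (C), suppose also that $\phi''$ is locally Hölder continuous, that $\nabla^2u_0$ and $\nabla^2v_0$ are Hölder continuous on $\overline\Omega$, and that $\partial_\nu u_0=\partial_\nu v_0=0$. Then $\partial_tu,\nabla^2u,\partial_tv,\nabla^2v$ are Hölder continuous.

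**(E)** Let $b,d\ge1$ and $s>1+N/2$. For $i=1,2$, let $(u_i,v_i)$ be a weak solution with $u_i\in L^{ds}$ and data $(u_{i,0},v_{i,0})\in L^\infty(\Omega)\times X_s$. Then both solutions are bounded on $Q_T$, and
$$
\|u_1-u_2\|_2+\|v_1-v_2\|_2\le C_T\big(\|u_{1,0}-u_{2,0}\|_{L^2(\Omega)}+\|v_{1,0}-v_{2,0}\|_{L^2(\Omega)}\big).
$$
The constant depends on the solutions only through their bounds on $Q_T$. In particular, uniqueness holds in this class.

Parts (A), (C), (D) and (E) contain Theorem 1 of [DT], whose uniqueness class has $u\in L^{\max(as,a+2)}\subset L^{ds}$. Part (B), with $a\le d\le2$ and $q_0=1+2/d$, is Theorem 2 of [DT]. The definition of weak solution in [DT] also asks that $u\in L^d$. This follows from (A) and (B) throughout the ranges treated there. For $d>2$ in (B), we assert only the integrability of $vu^d$, which is the term in the equation.

### Previous proofs

Yamada [Y] obtained global strong solutions for $d<a$ and regular data. Desvillettes and Trescases [DT] prove their theorems by approximating (1) with a three-species fast-reaction system, building entropies for that system, and passing to the singular limit. Their second theorem also uses the improved $L^{2+\varepsilon}$ duality lemma of [CDF].

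The closest later proof is that of Trescases [Tr]. Without self-diffusion, it treats $a\le1$, $d\le2$. It avoids the fast-reaction limit, but imports the existence theorem of [DLMT] for a nonlinear time-discrete scheme. It still needs improved duality at the endpoints $a=1$ and $d=2$.

Moussa [M] obtains distributional solutions from $L^2$ duality, on the torus and for $f,g$ of at most linear growth, without the gradient estimates above. For Lotka–Volterra reactions, global strong solutions are known for $N\le4$ [BoDD]; see also [Be] for $N\le2$. I know of no proof of the full statements of [DT] other than the original one.

### What is new

The main simplification is to estimate the product $vu^d$ instead of $u^d$. For small $p>0$, differentiate $\int u^p\Phi(v)$ with $\Phi$ *decreasing and concave*. Concavity absorbs the cross-diffusion. Since $\Phi$ decreases, the competition term $-r_dvu^d$ has a favourable sign. Thus the mass estimate alone bounds

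$$
\iint \big(u^{p-2}|\nabla u|^2+u^p|\nabla v|^2+v\,u^{p+d}\big)
$$

for all $a,d>0$. The same identity with $\Phi=1$ gives the estimates for (A). Two short linear lemmas do the remaining work.

| Step | In [DT] or [Tr] | Here |
|---|---|---|
| Approximation | Fast-reaction system or nonlinear discrete scheme | Truncation of one term |
| Endpoint $d=2$ | Improved duality | The sign of $\Phi'$ |
| Endpoint $a=1$ | Improved duality | Lemma 2 (Parseval's identity) |
| Stability | Energy estimate using gradient bounds for both solutions | Lemma 2 again |

The proof also gives more than [DT]. Part (B) allows every $d>0$. Part (E) needs only $\phi\in C^1$ and bounded $u_0$, and assumes no energy bounds.

Several ingredients are borrowed, and all of these are proved below. Functionals $\int u^p\Phi(v)$ are familiar in chemotaxis [Ta, LW]. The estimate for $d<a$ is the direct form of the one in [DT]. The unknown $\mu(v)u$ is used with a fixed point in [BrDD]. Lemma 2 is a form of the Pierre–Schmitt estimate [PS], proved by Oleinik's device of integrating in time. Such estimates are used for strong compactness in [LM, M] and for stability in [BMM, BrDD].

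## 2. Classical tools

**Linear theory** ([LSU, Ch. IV, §§5, 9]; see also [DHP]). Let $A>0$ be Hölder continuous on $\overline{Q_T}$, and let $1<q<\infty$, $h\in L^q$, $y_0\in X_q$. Suppose either that $\gamma=0$, or that $q>1+N/2$ and $\gamma\in L^q$. Then

$$
\partial_ty-A\Delta y=\gamma y+h,\qquad\partial_\nu y=0,\qquad y(0)=y_0
$$

has a unique solution in $W_q$, and $\|y\|_{W_q}\le C(\|h\|_q+\|y_0\|_{W^{2,q}(\Omega)})$. The constant is uniform when $1/A$, a Hölder norm of $A$, and $\|\gamma\|_q$ stay bounded.

If $\gamma$ is bounded and $h,y_0\ge0$, then $y\ge0$ (maximum principle). If $\gamma,h,\nabla^2y_0$ are Hölder continuous and $\partial_\nu y_0=0$, then $\partial_ty,\nabla y,\nabla^2y$ are Hölder continuous (Schauder estimates).

**Embeddings** ([LSU, Ch. II]). For $s>1+N/2$, the space $W_s$ embeds in a Hölder space on $\overline{Q_T}$. For $s>N+2$, the same holds for the gradients. The Gagliardo–Nirenberg inequality gives

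$$
\big\||\nabla y|^2\big\|_q\le C\|y\|_\infty\|y\|_{W_q}.\tag{3}
$$

Hence, for $s>1+N/2$, a $C^2$ function of finitely many elements of $W_s$ belongs to $W_s$. The same holds for $X_s$.

**Compactness.** We use Schauder's fixed point theorem, Rellich's theorem, and the Aubin–Lions lemma [S, Cor. 4]: a sequence bounded in $L^1(0,T;W^{1,1}(\Omega))$, with time derivatives bounded in $L^1(0,T;C^1(\overline\Omega)^*)$, is relatively compact in $L^1$.

## 3. Two linear lemmas

**Lemma 1.** Let $A>0$ be Hölder continuous on $\overline{Q_T}$, and let $\lambda\in L^\infty$.

(i) Suppose that $z\in L^\sigma$ for some $\sigma>1$, and that $\partial_tz-\Delta(Az)=F$ weakly, with $F\le\lambda z$ and $z_0\le0$. Then $z\le0$. In particular, $z=0$ if $F=\lambda z$ and $z_0=0$.

(ii) Suppose that $s>1+N/2$, $\partial_tA\in L^s$ and $A(0)z_0\in X_s$. Then $\partial_tz-\Delta(Az)=\lambda z$, $z(0)=z_0$ has a solution with $Az\in W_s$. The norm $\|Az\|_{W_s}$ is bounded in terms of $\min A$ and the norms of the data in the stated spaces.

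*Proof.* (i) Take a smooth $h\ge0$ and $r>\max(N+2,\sigma')$. The linear theory, with time reversed, gives $0\le\psi\in W_r$ with

$$
-\partial_t\psi-A\Delta\psi=\lambda\psi+h,\qquad\partial_\nu\psi=0,\qquad\psi(T)=0 .
$$

Convergence in $W_r$ implies uniform convergence of functions and gradients, so $\psi$ is admissible in (2) by density. Integrating by parts in space,

$$
\iint zh=\int z_0\psi(0)+\iint(F-\lambda z)\psi\le0 .
$$

(ii) For $w=Az$ the equation reads

$$
\partial_tw-A\Delta w=(\lambda+\partial_tA/A)\,w,\tag{4}
$$

and the linear theory applies. ∎

Let $(\varphi_k)$ be an orthonormal basis of $L^2(\Omega)$ consisting of Neumann eigenfunctions, with $-\Delta\varphi_k=\kappa_k\varphi_k$ and $\kappa_k\ge0$. Write $\hat z_k=\int_\Omega z\varphi_k$. If $\partial_tz-\Delta w=F$, $z(0)=z_0$ weakly, then testing with $\chi(t)\varphi_k(x)$ gives, for all $k$ and almost all $t$,

$$
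\hat z_k(t)+\kappa_k\int_0^t\hat w_k=\hat G_k(t),\tag{5}
$$

where $G(t)=z_0+\int_0^tF$.

**Lemma 2.** Let $z,E,G\in L^2$ satisfy (5) with $w=Az+E$, where $A$ is measurable and $0<m\le A\le m'$. Then, for $t\le T$,

$$
\|z\|_{L^2(Q_t)}\le C(m,m')\big(\|E\|_{L^2(Q_t)}+\|G\|_{L^2(Q_t)}\big).
$$

*Proof.* Multiply (5) by $\hat w_k$ and integrate over $(0,t)$. The second term becomes $\frac{\kappa_k}2(\int_0^t\hat w_k)^2\ge0$. Drop it and sum over $k$ to get $\iint_{Q_t}zw\le\iint_{Q_t}Gw$. With norms in $L^2(Q_t)$, this gives

$$
m\|z\|^2\le\|z\|\|E\|+\|G\|\,(m'\|z\|+\|E\|).
$$

Young's inequality finishes the proof. ∎

## 4. Approximation

Let $M=\max\{\|v_0\|_{L^\infty(\Omega)},(r_v/r_c)^{1/c}\}$, and let $S(t)=e^{td_v\Delta}$ be the Neumann heat semigroup. For integers $n\ge1$, set

$$
v_{0,n}=S(1/n)v_0,\qquad u_{0,n}=\frac{S(1/n)[\mu(v_0)u_0]}{\mu(v_{0,n})}.
$$

Then $0\le v_{0,n}\le M$ and $u_{0,n}\ge0$, and both $v_{0,n}$ and $\mu(v_{0,n})u_{0,n}$ lie in every $X_s$. Moreover $(u_{0,n},v_{0,n})\to(u_0,v_0)$ in each $L^p(\Omega)$, $1\le p<\infty$, that contains $u_0$. Write $u\wedge n=\min(u,n)$.

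**Lemma 3.** Fix $s>N+2$. With these data, the Neumann problems

$$
\partial_tv-d_v\Delta v=g(u\wedge n,v)\,v,\qquad
\partial_tu-\Delta(\mu(v)u)=f(u,v)\,u\tag{6}
$$

have a solution $(u_n,v_n)$ on $Q_n$ with $v_n,\ \mu(v_n)u_n\in W_s$. It satisfies

$$
0\le v_n\le M,\qquad0\le u_n\le e^{r_ut}\rho_n,\tag{7}
$$

where $\rho_n$ solves $\partial_t\rho_n-\Delta(\mu(v_n)\rho_n)=0$, $\rho_n(0)=u_{0,n}$.

*Proof.* Take continuous functions $\bar u\ge0$ and $0\le\bar v\le Me^{r_vn}$ on $\overline{Q_n}$. Replace the reaction rates in (6) by $g(\bar u\wedge n,\bar v)\le r_v$ and $f(\bar u,\bar v)\le r_u$. Using Lemma 1(ii), solve first for $v$, and then for $u$ and $\rho$ with $A=\mu(v)$. Lemma 1(i) gives

$$
0\le v\le Me^{r_vt},\qquad 0\le u\le e^{r_ut}\rho .
$$

Because of the truncation, $g(\bar u\wedge n,\bar v)$ is bounded independently of $(\bar u,\bar v)$. Hence so are $\|v\|_{W_s}$ and then $\|\mu(v)\rho\|_{W_s}$. Thus $u\le L$, with $L$ independent of $(\bar u,\bar v)$.

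The map $(\bar u,\bar v)\mapsto(u,v)$ therefore preserves the closed convex set

$$
\{0\le\bar u\le L,\ 0\le\bar v\le Me^{r_vn}\}\subset C(\overline{Q_n})^2.
$$

On this set, $v$ and $\mu(v)u$ are bounded in $W_s$, so the image is relatively compact. The map is continuous: when the inputs converge, every limit point of the outputs solves the limiting linear problems, whose solutions are unique by Lemma 1(i). Schauder's theorem gives a fixed point.

Finally, $g\le0$ where $v\ge M$, so testing the equation for $v$ with $(v-M)_+$ gives $v\le M$. ∎

## 5. The energy identity

Fix $T$ and let $n\ge T$. Constants $C$ do not depend on $n$, and we drop the index $n$ in this section. Since $uf\le C-\frac{r_a}2u^{1+a}$, integrating the equation for $u$ gives the mass estimate

$$
\sup_{t\le T}\int u+\iint u^{1+a}\le C.\tag{8}
$$

Suppose that $v_0\in X_q$. Then $S(\cdot+1/n)v_0$ is bounded in $W_q$, being a time translate of $S(\cdot)v_0$. Apply the linear theory to $v-S(\cdot+1/n)v_0$, and then use (3):

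$$
\|v\|_{W_q}^q+\iint|\nabla v|^{2q}\le C+C\iint\big(v\,(u\wedge n)^d\big)^q.\tag{9}
$$

Put

$$
U=u+1/n,\qquad\theta=u/U\in[0,1],\qquad\xi=\nabla u/U,\qquad\zeta=\nabla v,
$$

so that $\nabla(\mu u)=U(\mu\xi+\theta\mu'\zeta)$. Let $p>0$ and $\Phi\in C^2([0,M])$. Test the equation for $u$ with $pU^{p-1}\Phi(v)$ and the equation for $v$ with $U^p\Phi'(v)$. This is legitimate because $U\ge1/n$, and $u,v$ have continuous gradients and time derivatives in $L^s$. Adding gives

$$
\frac d{dt}\int U^p\Phi+\int U^pB=\int U^p\big(p\theta\Phi f+\Phi'vg\big),\tag{10}
$$

where $g=g(u\wedge n,v)$ and

$$
\begin{aligned}
B&=p(p-1)\mu\Phi|\xi|^2+d_v\Phi''|\zeta|^2+pR,\\
R&=\big[(p-1)\theta\mu'\Phi+(\mu+d_v)\Phi'\big]\,\xi\cdot\zeta+\theta\mu'\Phi'|\zeta|^2 .
\end{aligned}
$$

**Lemma 4.** There is $p_*\in(0,\frac12]$, depending only on $M,d_u,d_v,\phi$, with the following property. Let $q=1+p/d$ and $v_0\in X_q$. Assume either

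(i) $0<p\le p_*$; or

(ii) $p>1$, $d<a$ and $u_0\in L^p(\Omega)$.

Then

$$
\iint U^p\big(|\xi|^2+|\zeta|^2\big)+\|v\,(u\wedge n)^d\|_q+\|v\|_{W_q}+\|\nabla v\|_{2q}\le C.\tag{11}
$$

In case (ii), we also have

$$
\sup_{t\le T}\int u^p+\iint u^{p+a}\le C.\tag{12}
$$

*Proof.* (i) Take $\Phi(v)=1+e^M-e^v$. On $[0,M]$ we have $\Phi\ge1$ and $\Phi'=\Phi''\le-1$. For $p\le\frac12$,

$$
|R|\le K(|\xi||\zeta|+|\zeta|^2)\le\frac{d_u}4|\xi|^2+K'|\zeta|^2,
$$

with $K,K'>0$ independent of $p$, $n$ and $T$. Let $p_*=\min\{\frac12,\frac{d_v}{2K'}\}$. For $p\le p_*$,

$$
-B\ge\frac{p\,d_u}4|\xi|^2+\frac{d_v}2|\zeta|^2,\qquad\Phi'vg\ge r_d\,v\,(u\wedge n)^d-C .
$$

Integrate (10) in time and use $|f|\le C(1+u^a)$:

$$
\iint U^p\big(|\xi|^2+|\zeta|^2+v\,(u\wedge n)^d\big)\le C\int U^p(T)+C\iint U^p(1+u^a).
$$

Since $p<1$, the right side is bounded by (8). Moreover,

$$
\big(v\,(u\wedge n)^d\big)^q\le M^{p/d}\,U^p\,v\,(u\wedge n)^d .
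$$

Together with (9), this proves (11).

(ii) Take $\Phi=1$. Then

$$
B\ge\tfrac12p(p-1)d_u|\xi|^2-C|\zeta|^2,\qquad U^p\theta f\le r_uU^p-r_au^{p+a}.
$$

By (10), Young's inequality $U^p|\zeta|^2\le U^{p+d}+|\zeta|^{2q}$, and (9),

$$
\sup_{t\le T}\int U^p+\iint\big(U^p|\xi|^2+u^{p+a}\big)
\le C+C\iint U^p(1+|\zeta|^2)\le C+C\iint u^{p+d}.
$$

Since $d<a$, the last integral is absorbed on the left. Every member of this chain is therefore bounded. This gives (12) and, with (9), also (11). ∎

## 6. Existence: proof of (A) and (B)

In case (A), apply Lemma 4(ii) with $p=\min(p_0,2)$. In case (B), apply Lemma 4(i) with $p=\min\{p_*,d(q_0-1)\}$, which does not depend on $T$. Put $q=1+p/d$ and $w_n=\mu(v_n)u_n$.

**Compactness.** In case (B), Lemma 2 with $E=0$ and $G=u_{0,n}$ bounds $\rho_n$ in $L^2$. By (7), $u_n$ is then bounded in $L^2$. In both cases,

$$
|\nabla u_n|+|\nabla w_n|\le C\,U_n^{1-p/2}\cdot U_n^{p/2}(|\xi_n|+|\zeta_n|).
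$$

The second factor is bounded in $L^2$ by (11). The first is bounded in some $L^r$ with $r>2$: use (8) and $p>1$ in case (A), and the $L^2$ bound and $p>0$ in case (B). So $\nabla u_n$ and $\nabla w_n$ are bounded in $L^\sigma$ for some $\sigma>1$.

By the equation and (8), $\partial_tu_n$ is bounded in $L^1(0,T;C^1(\overline\Omega)^*)$. By (11), $v_n$ is bounded in $W_q$. The Aubin–Lions lemma, Rellich's theorem and a diagonal extraction give a subsequence with $(u_n,v_n)\to(u,v)$ almost everywhere and in $L^1(Q_T)$ for every $T$. The gradients of $u_n$, $w_n$ and $v_n$ converge weakly to those of $u$, $\mu(v)u$ and $v$.

By Fatou's lemma and weak lower semicontinuity, the limit inherits the bounds above. In particular, it inherits the bounds of Lemma 4 for *every* admissible $p$, since the approximating sequence does not depend on $p$. As $|\nabla U_n^{p/2}|^2=\frac{p^2}4U_n^p|\xi_n|^2$, this gives all the integrability statements in (A) and (B).

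**The reaction terms.** To pass to the limit in (2), it remains to show that the reaction terms converge in $L^1$. They converge almost everywhere, so uniform integrability suffices. The term $v_ng(u_n\wedge n,v_n)$ is bounded in $L^q$ by (11). In case (A), the term $u_nf(u_n,v_n)$ is bounded in $L^{(p+a)/(1+a)}$ by (12). Both exponents exceed $1$.

In case (B), $a\le1$ and (7) give $|u_nf(u_n,v_n)|\le C(1+\rho_n^2)$. It therefore suffices to show that a subsequence of $\rho_n$ converges strongly in $L^2(Q_T)$.

Extract $\rho_n\rightharpoonup\rho$ in $L^2$. Since $\mu(v_n)\to\mu(v)$ boundedly and almost everywhere, $\mu(v_n)\rho_n\rightharpoonup\mu(v)\rho$. So the identities (5) for $\rho_n$ pass to the limit. Subtract the limiting identities and apply Lemma 2 with

$$
z=\rho_n-\rho,\qquad A=\mu(v_n),\qquad E=(\mu(v_n)-\mu(v))\rho,\qquad G=u_{0,n}-u_0 .
$$

Here $G\to0$ in $L^2$, and $E\to0$ in $L^2$ by dominated convergence. Hence $\rho_n\to\rho$ in $L^2$. This proves (A) and (B). ∎

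## 7. Regularity and stability

**Lemma 5.** Let $s>1+N/2$. If a weak solution has $u\in L^{ds}$, $u_0\in L^\infty(\Omega)$ and $v_0\in X_s$, then $v\in W_s$ and $u\in L^\infty$.

*Proof.* Since $vg(u,v)\in L^s$, the heat equation with this source and datum $v_0$ has a solution in $W_s$. It equals $v$ by Lemma 1(i). Hence $A=\mu(v)$ is Hölder continuous and $\partial_tA\in L^s$.

Choose a constant $K\ge A(0)u_0$. Lemma 1(ii) gives a bounded solution of $\partial_t\rho-\Delta(A\rho)=0$ with $\rho(0)=K/A(0)$. Since $uf\le r_uu$, Lemma 1(i) gives $u\le e^{r_ut}\rho$. ∎

**Proof of (C).** Here $q>s$ and $u_0$ is bounded. The exponent $p=dq-d$ exceeds $2$ and satisfies $1+p/d=q$, so it is admissible in Lemma 4(ii). The solution constructed above therefore has $u\in L^{p+a}\subset L^{dq}$. Lemma 5, with $q$ in place of $s$, gives $v\in W_q$ and $u\in L^\infty$.

Now $\lambda=f(u,v)$ is bounded and $\mu(v_0)u_0\in X_s$. By Lemma 1(i), $u$ coincides with the solution given by Lemma 1(ii) for $A=\mu(v)$. Thus $w=\mu(v)u\in W_s$. Since $\mu\in C^2$, we get $u=w/\mu(v)\in W_s$. Hölder continuity follows by embedding, and $\nabla u\in L^{2s}\subset L^2$ by (3). ∎

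**Proof of (D).** By (C), $f(u,v)$ and $vg(u,v)$ are Hölder continuous. The Schauder estimates show that $\partial_tv$ and $\nabla^2v$ are Hölder continuous. Equation (4) for $w=\mu(v)u$ then has Hölder continuous coefficients. Its datum $\mu(v_0)u_0$ has Hölder continuous second derivatives and zero normal derivative. Hence $\partial_tw$ and $\nabla^2w$ are Hölder continuous, and the chain rule gives the same for $u=w/\mu(v)$. ∎

**Proof of (E).** Both solutions are bounded by Lemma 5. Put $\tilde u=u_1-u_2$, $\tilde v=v_1-v_2$, and

$$
\delta=\int_\Omega(\tilde u_0^2+\tilde v_0^2),\qquad y(t)=\iint_{Q_t}(\tilde u^2+\tilde v^2).
$$

Since $b,d\ge1$, the functions $uf$ and $vg$ are locally Lipschitz on $[0,\infty)^2$. Subtracting the equations gives

$$
\partial_t\tilde v-\Delta(d_v\tilde v)=F_1,\qquad\partial_t\tilde u-\Delta\big(\mu(v_1)\tilde u+E\big)=F_2,
$$

where $|F_1|+|F_2|\le C(|\tilde u|+|\tilde v|)$, and $E=(\mu(v_1)-\mu(v_2))u_2$ satisfies $|E|\le C|\tilde v|$.

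For each equation, the Cauchy–Schwarz inequality shows that the function $G$ in (5) satisfies $\|G(t)\|_{L^2(\Omega)}^2\le C(\delta+y(t))$. Apply Lemma 2 first to $\tilde v$, which also bounds $E$, and then to $\tilde u$. We obtain

$$
y(t)\le C\delta+C\int_0^ty\qquad(t\le T).
$$

Gronwall's lemma gives $y(T)\le C_T\delta$. ∎
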